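\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\Bern}{{\rm Bern}}
\newcommand{\Binom}{{\rm Binom}}
\newcommand{\Pois}{{\rm Pois}}
\newcommand{\dTV}{d_{\rm TV}}
\newcommand{\PDS}{{\sf PDS}}
\newcommand{\PC}{{\sf PC}}
\newcommand{\DKS}{{\sf DKS}}

\begin{document}

\title{Amplifying Planted Cliques: Computational Lower Bounds for\\ Community Detection from a Single Edge Density}
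\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives an average-case reduction that amplifies the signal carried by an edge of a planted clique. It maps a clique of size $k$, slightly below $\sqrt n$, planted in $\calG(n,1/2)$ to a subgraph of density $Lq$ planted on the same vertices in $\calG(n,q)$, where $q$ is any inverse power of $n$ and $L$ can be as large as $\exp(o(\sqrt{\log n}))$. Reductions that process one entry at a time cannot exceed $L=2$. As a consequence, the computational threshold of Hajek, Wu and Xu for detecting a community in a sparse random graph follows from the hardness of planted cliques of size $o(\sqrt n)$ at density $1/2$ alone. It previously required hardness at arbitrarily small densities. The lower bound now also covers communities that are denser than the background by any factor $\exp(o(\sqrt{\log N}))$, and gives average-case inapproximability of the densest $K$-subgraph within such factors. The same reduction shows that planted clique hardness at density $1/2$ implies planted clique hardness at density $1/4$, for cliques of mean size up to $\exp(o(\sqrt{\log N}))$.
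\end{abstract}

\section{Introduction}

A basic task in network analysis is to decide whether a large sparse graph contains a small group of vertices that are unusually well connected. In the standard random models, exhaustive search finds much smaller groups than any known efficient test. The main evidence that this gap is real comes from reductions from the planted clique problem.

Let $\calG(N,q)$ be the Erd\H{o}s--R\'enyi graph. In the model $\calG(N,K,p,q)$, each vertex joins a hidden set $S$ independently with probability $K/N$. Given $S$, the edges are independent, with probability $p$ inside $S$ and $q$ elsewhere. We write $\tG(N,K,p,q)$ for the variant in which $S$ is a uniformly random set of exactly $K$ vertices.

\begin{definition}
The planted dense subgraph problem $\PDS(N,K,p,q)$ is to test $\calG(N,q)$ against $\calG(N,K,p,q)$. The planted clique problem $\PC(n,k,\gamma)$ is to test $\calG(n,\gamma)$ against $\tG(n,k,1,\gamma)$. A sequence of testing problems is \emph{hard} if, for every sequence of randomized polynomial-time tests, the limit inferior of the Type-I+II error probability is at least $1$.
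\end{definition}

\begin{hypothesis}[\PC\ Hypothesis at density $\gamma$]\label{hyp}
$\PC(n,k_n,\gamma)$ is hard whenever $k_n=o(\sqrt n)$.
\end{hypothesis}

For $\gamma=1/2$ this is the usual planted clique conjecture; see \cite{KM26} for the current state of algorithms.

Hajek, Wu and Xu \cite{HWX15} located the computational threshold of $\PDS(N,K,cq,q)$ for constant $c>1$ and polynomially small $q$. Their proof needs planted clique to be hard at \emph{every} constant density $\gamma>0$. If only $\gamma=1/2$ is assumed, the hard region given by \cite[Theorem 1]{HWX15} is empty. They asked whether hardness at smaller densities follows from hardness at density $1/2$.

The obstacle is a bound on likelihood ratios. An entry of the adjacency matrix is $\Bern(1)$ inside the clique and $\Bern(\gamma)$ outside, so its likelihood ratio is at most $1/\gamma$. No randomized function of that entry can have a larger ratio. The reduction of \cite{HWX15} turns each entry into a block of the sparse graph, and a block with $m$ edges must have likelihood ratio about $c^m$. Close to the threshold, arbitrarily large constant values of $m$ occur. This paper removes the obstacle.

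\subsection{Main Results}

Our main tool is a reduction that raises the likelihood ratio of an edge from $1/\gamma$ to any $L=\exp(o(\sqrt{\log n}))$. It keeps the planted set unchanged and leaves the edges independent up to a vanishing total variation error (Theorem~\ref{thm:amp}). We apply it in the regime
\begin{equation}\label{eq:scaling}
q=N^{-\alpha+o(1)},\qquad K=N^{\beta+o(1)},\qquad p>q,\qquad \log(p/q)=o(\sqrt{\log N}),
\end{equation}
where $\alpha>0$ and $0<\beta<1$ are fixed and $K$ is an integer. Assuming Hypothesis~\ref{hyp} at density $1/2$ only, we prove the following.

\begin{itemize}
\item \textbf{Detection.} If $\beta<\frac12+\frac\alpha4$, then $\PDS(N,K,p,q)$ is hard (Theorem~\ref{thm:main}). For constant $p/q$, counting edges succeeds when $\beta>\frac12+\frac\alpha4$, and detection is statistically possible when $\beta>\alpha$ \cite[Proposition 2]{HWX15}. So the whole phase diagram of \cite{HWX15} holds under this one hypothesis.
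\item \textbf{Recovery and approximation.} If $\alpha<\beta<\frac12+\frac\alpha4$, no efficient algorithm finds a $K$-subgraph of density $(1+\epsilon)q$, although the planted one can be denser by any factor $\exp(o(\sqrt{\log N}))$ (Corollary~\ref{cor}).
\item \textbf{Cliques at a lower density.} A clique of mean size $K=\exp(o(\sqrt{\log N}))$ planted in $\calG(N,1/4)$ is hard to detect (Theorem~\ref{thm:quarter}).
\end{itemize}

The first two results hold if Hypothesis~\ref{hyp} is assumed at any one density $\gamma\in(0,1)$. To our knowledge, no hardness result with $p>2q$ was previously derived from planted clique at density $1/2$.

Two limitations should be stated. First, we use cliques within a polylogarithmic factor of $\sqrt n$. This is covered by the conjecture as \cite{HWX15} state it in words, but their formal hypothesis concerns $k\le n^{1/2-\epsilon}$ at all densities, and neither assumption is known to imply the other. Second, we answer their question about smaller densities only in part. We show that smaller densities are not needed for community detection, and we reach density $1/4$ for subpolynomial cliques. We do not obtain cliques of size $N^{1/2-\epsilon}$ at densities below $1/2$.

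\subsection{Connections to the Literature}

\paragraph{Reductions from the \PC\ problem.}
Planted clique was introduced as a source of statistical lower bounds in \cite{BR13}. The reductions of \cite{MW15,HWX15,BBH18,BBH19} change distributions entry by entry, and \cite{BB20,BJ23} follow this step with linear maps of Gaussian matrices. Brennan, Bresler and Huleihel \cite{BBH18} obtain many tight bounds from density $1/2$, and single out the sparsest planted dense subgraph regime as the case where they need other densities. That is the regime treated here. Hirahara and Shimizu \cite{HS24} prove the equivalence of many forms of the planted clique conjecture. We borrow graph cloning from \cite{BBH18,BBH19}, and the passage from Poisson counts to a larger graph from \cite{HWX15,BBH18}.

\paragraph{Inner products and latent space graphs.}
Our reduction connects two vertices with a probability that depends on an inner product of their rows. Inner products are also used by Bresler and Harbuzova \cite{BH25} to reduce spiked covariance models to spiked Wigner models. The second-moment computation in Lemma~\ref{lem:column} follows work on latent space graphs by Liu and R\'acz \cite{LR23} and by Bangachev and Bresler \cite{BaB23}, who showed that connection functions without low-order Fourier terms hide the latent geometry. Lemma~\ref{lem:block} is a non-Gaussian relative of the convergence results for bipartite Wishart matrices in \cite{BBHu21}. Moment-matching corrections like the one in Lemma~\ref{lem:kernel} appear in \cite{DKS17}. What is new here is their combination to amplify a likelihood ratio.

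\paragraph{Inapproximability of the \DKS\ problem.}
Worst-case hardness of the densest $K$-subgraph (\DKS) problem is known from planted clique \cite{Alon11} and from the exponential time hypothesis \cite{Man17}; see also the recent constant-factor result \cite{DkS26}. Those instances are not drawn from $\calG(N,K,p,q)$. For this ensemble, \cite{HWX15} proved hardness for constant factors, assuming planted clique at all densities.

\subsection{Notations}

We write $[n]=\{1,\dots,n\}$, $\varphi$ for the standard normal density, and $\dTV$ for total variation distance. Logarithms are natural. The letters $C$ and $c_0$ denote positive constants that may change from line to line and depend only on the fixed parameters. Tests may be non-uniform, so numerical parameters depending on $n$ can be hard-wired. Rounding all probabilities below to $O(\log n)$ bits changes total variation distances by $o(1)$.

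\section{Amplifying the Likelihood Ratio}\label{sec:amp}

Two clique vertices have more common neighbors than a typical pair, by order $\mu\asymp k/\sqrt n$ standard deviations. This shift is small, but it multiplies the probability of exceeding $\tau$ standard deviations by about $e^{\mu\tau}$. For $\tau\asymp\sqrt{\log n}$, that factor is unbounded while the event has only polynomially small probability. Simply thresholding the number of common neighbors does not work, because it produces a geometric graph with detectably dependent edges. We therefore correct the threshold function so that its low-order Gaussian moments vanish.

\begin{lemma}\label{lem:kernel}
For every integer $J\ge1$ there is a constant $C_J$ with the following property. If $\tau\ge3$, $0<\mu\le1$ and $1\le L\le e^{\mu\tau}/(C_J\tau^J)$, then some compactly supported function $h:\R\to\R$ satisfies
\begin{enumerate}
\item[(i)] $-1\le h\le e^{\tau^2}$ and $\int|h|\le3e^{\tau^2}$;
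\item[(ii)] $\int h(w)\,w^j\varphi(w)\,dw=0$ for $0\le j\le J$;
\item[(iii)] $\int h(w)\,\varphi(w-\mu)\,dw=L-1$.
\end{enumerate}
\end{lemma}

Fix $\pi\in(0,1)$ and $\delta\in(0,\frac1{10}]$, and put $\nu=\sqrt{(1-\pi)/\pi}$. Let $D$ be the law that gives mass $\pi$ to $\nu$ and mass $1-\pi$ to $-1/\nu$. It has mean $0$ and variance $1$. Let $k$ and $L\ge1$ satisfy
\begin{equation}\label{eq:cond}
k=o(\sqrt n),\qquad \log L+\log\log n=o\Big(k\sqrt{\tfrac{\log n}{n}}\Big),
\end{equation}
and let $0<q\le n^{-3\delta}$. Set
\[
\mu=\frac{\nu^2k}{\sqrt{2n}},\qquad \tau=\sqrt{\delta\log n},\qquad J=\lceil30/\delta\rceil,\qquad \Lambda=4n^{\delta},\qquad \rho=\Lambda q .
\]
For large $n$ we have $\rho\le n^{-\delta}$, and \eqref{eq:cond} lets us take $h$ from Lemma~\ref{lem:kernel}, with $-1\le h\le n^\delta$.

The reduction takes vectors $a_1,\dots,a_n,b_1,\dots,b_n\in\{\nu,-1/\nu\}^n$ and outputs $Y\in\{0,1\}^{n\times n}$ as follows.
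\begin{enumerate}
\item Put each $(s,t)\in[n]^2$ in a mask $\calH$ independently with probability $\rho$. Set $Y_{st}=0$ outside $\calH$.
\item For $(s,t)\in\calH$, draw independent $\xi_{st}\sim\calN(0,1)$ and let
\[
w_{st}=\frac1{\sqrt2}\Big(\frac{\langle a_s,b_t\rangle}{\sqrt n}+\xi_{st}\Big).
\]
\item For $(s,t)\in\calH$, draw $Y_{st}\sim\Bern\big((1+h(w_{st}))/\Lambda\big)$ independently.
\end{enumerate}

Call a random vector \emph{free} if its entries are i.i.d.\ with law $D$. Call it \emph{pinned on $M\subset[n]$} if it equals $\nu$ on a fixed set $M'\subset M$ with $|M\setminus M'|\le1$, and its other entries are i.i.d.\ with law $D$. The next proposition is proved in Section~\ref{sec:pf-prop}.

\begin{proposition}\label{prop}
Let $S,M\subset[n]$ satisfy $|S|,|M|=o(\sqrt n)$ and
\begin{equation}\label{eq:tol}
|S|\sqrt\rho\,\big(1+\big||M|-k\big|\big)=o(\sqrt n).
\end{equation}
Suppose that the $2n$ input vectors are independent, and that $a_s,b_s$ are pinned on $M$ for $s\in S$ and free for $s\notin S$. Then $Y$ is within $o(1)$ in total variation of a matrix with independent entries that are $\Bern(Lq)$ on $S\times S$ and $\Bern(q)$ elsewhere. The set $S$ may be empty.
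\end{proposition}

The proof has two parts. For entries with an index outside $S$, the vanishing moments of $h$ make the dependence smaller than a high power of $1/n$. Inside $S\times S$ the moments do not help, and we use instead that $|S|^2=o(n)$.

\begin{theorem}\label{thm:amp}
Fix $\gamma\in(0,1)$ and $\eta>0$. Let $k,L$ satisfy \eqref{eq:cond} and let $0<q\le n^{-\eta}$. There is a randomized polynomial-time map from graphs on $[n]$ to arrays $(Y_{st})_{1\le s\le t\le n}$ with the following property. Let the input be $\calG(n,\gamma)$ with a clique planted on a set $S$, where $|S|=k$ or $S=\emptyset$. Then the output is within $o(1)$ in total variation of an array with independent entries that are $\Bern(Lq)$ for $s,t\in S$ and $\Bern(q)$ otherwise.
\end{theorem}

\begin{proof}
Take $\pi=\gamma^{1/4}$ and $\delta=\min\{\eta/3,1/10\}$. For each pair $s\neq u$, generate the four entries $a_s(u)$, $a_u(s)$, $b_s(u)$, $b_u(s)$ together. If $su$ is an edge, set all four to $\nu$. Otherwise draw them from $D^{\otimes4}$ conditioned on not all being $\nu$. Since $\pi^4=\gamma$, a $\Bern(\gamma)$ edge yields exactly $D^{\otimes 4}$. Draw the entries $a_s(s)$ and $b_s(s)$ independently from $D$.

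The resulting vectors are independent. They are pinned on $M=S$ for $s\in S$ and free otherwise. Condition \eqref{eq:tol} holds because either $|M|=k$ or $S=\emptyset$. Apply Proposition~\ref{prop} and keep the entries with $s\le t$.
\end{proof}

\section{Computational Lower Bounds}\label{sec:lb}

Once the likelihood ratio is large, an entrywise kernel produces the Poisson block counts needed for a sparse graph. This gives our main lower bound, proved in Section~\ref{sec:pf-main}.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp} for one $\gamma\in(0,1)$. Let $(K,p,q)$ be any sequence satisfying \eqref{eq:scaling} with
\[
\beta<\frac12+\frac\alpha4 .
\]
Then $\PDS(N,K,p,q)$ is hard. Moreover, for some $K'=(1-o(1))K$, it is hard to test $\calG(N,q)$ against $\tG(N,K',p,q)$.
\end{theorem}

\begin{remark}
If $p/q$ is constant, the proof uses the hypothesis only at one clique size $k=o(\sqrt n)$, which can be any size with $k\gg\sqrt{n/\log n}\,\log\log n$. For example, hardness at $k=\lfloor\sqrt n/(\log n)^{0.49}\rfloor$ suffices.
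\end{remark}

\section{Extensions and Open Problems}

\subsection{Recovery and the \DKS\ Problem}

The density of a set of $K$ vertices is the number of edges it spans divided by $\binom K2$.

\begin{corollary}\label{cor}
In the setting of Theorem~\ref{thm:main}, suppose also that $\beta>\alpha$, and fix $\epsilon>0$. Given $G\sim\calG(N,K,p,q)$, every randomized polynomial-time algorithm has probability $o(1)$ of outputting a $K$-set that
\begin{enumerate}
\item[(a)] has density at least $(1+\epsilon)q$; or
\item[(b)] approximates the densest $K$-subgraph within a factor $p/(2q)$; or
\item[(c)] contains $\epsilon K$ vertices of $S$, provided that $p\ge(1+\epsilon)q$.
\end{enumerate}
\end{corollary}

\begin{proof}
There are at most $e^{K\log N}$ sets of size $K$, and $Kq/\log N\to\infty$. By the Chernoff and union bounds, with high probability no $K$-set in $\calG(N,q)$ has density $(1+\epsilon)q$. So the test that checks the density of the output has Type-I error $o(1)$. By Theorem~\ref{thm:main} its power is $o(1)$, which is (a).

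Under the alternative, with high probability $|S|=(1+o(1))K$ and some $K$-set has density $(1-o(1))p$. So (b) follows from (a). By the same Chernoff and union bounds, with high probability every $K$-set containing $\epsilon K$ vertices of $S$ has density at least $(1+\epsilon^3/2)q$. So (c) also follows from (a).
\end{proof}

\subsection{Planted Clique at a Lower Density}

To lower the density of a planted clique instance, one would like to merge vertices in pairs, so that each new edge can use several old ones. A random matching pairs two clique vertices only about $k^2/n=o(1)$ times. A matching taken from the amplified graph does so $L$ times more often. This gives the next result, proved in Section~\ref{sec:pf-quarter}.

\begin{theorem}\label{thm:quarter}
Assume Hypothesis~\ref{hyp} for $\gamma=1/2$. If $K\ge1$ and $\log K=o(\sqrt{\log N})$, then $\PDS(N,K,1,1/4)$ is hard.
\end{theorem}

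The range includes every polylogarithmic $K$, and so extends well above the size $\Theta(\log N)$ at which the clique becomes statistically detectable.

\subsection{Open Problems}

It remains open to extend Theorem~\ref{thm:quarter} to polynomial clique sizes and to all densities, and to prove Theorem~\ref{thm:main} from cliques of size $n^{1/2-\epsilon}$ at density $1/2$. Our reduction says nothing about recovery in the region $\max\{\alpha,\frac12+\frac\alpha4\}<\beta<\frac12+\frac\alpha2$, where detection is easy. That region was left open in \cite{HWX15} and is hard for low-degree polynomials \cite{SW22}.

\begin{thebibliography}{99}\small
\bibitem{Alon11} N. Alon, S. Arora, R. Manokaran, D. Moshkovitz, and O. Weinstein. Inapproximability of densest $\kappa$-subgraph from average case hardness. Manuscript, 2011.
\bibitem{BaB23} K. Bangachev and G. Bresler. Random algebraic graphs and their convergence to Erd\H{o}s--R\'enyi. Preprint, 2023.
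\bibitem{BR13} Q. Berthet and P. Rigollet. Complexity theoretic lower bounds for sparse principal component detection. \emph{COLT}, 2013.
\bibitem{BB20} M. Brennan and G. Bresler. Reducibility and statistical-computational gaps from secret leakage. \emph{COLT}, 2020.
\bibitem{BBHu21} M. Brennan, G. Bresler, and B. Huang. De Finetti-style results for Wishart matrices: combinatorial structure and phase transitions. Preprint, 2021.
\bibitem{BBH18} M. Brennan, G. Bresler, and W. Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. \emph{COLT}, 2018.
\bibitem{BBH19} M. Brennan, G. Bresler, and W. Huleihel. Universality of computational lower bounds for submatrix detection. \emph{COLT}, 2019.
\bibitem{BH25} G. Bresler and A. Harbuzova. Computational equivalence of spiked covariance and spiked Wigner models via Gram--Schmidt perturbation. \emph{STOC}, 2025.
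\bibitem{BJ23} G. Bresler and T. Jiang. Detection-recovery and detection-refutation gaps via reductions from planted clique. \emph{COLT}, 2023.
\bibitem{DkS26} Constant-factor hardness for densest $k$-subgraph from a weighted cut gap. arXiv:2612.14509, 2026.
\bibitem{DKS17} I. Diakonikolas, D. Kane, and A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}, 2017.
\bibitem{HWX15} B. Hajek, Y. Wu, and J. Xu. Computational lower bounds for community detection on random graphs. \emph{COLT}, 2015.
\bibitem{HS24} S. Hirahara and N. Shimizu. Planted clique conjectures are equivalent. \emph{STOC}, 2024.
\bibitem{KM26} D. Kunisky and S. Mao. Improved polynomial-time algorithms for detecting and recovering planted $\Theta(\sqrt n)$-cliques. arXiv:2609.24780, 2026.
\bibitem{LR23} S. Liu and M. R\'acz. A probabilistic view of latent space graphs and phase transitions. \emph{Bernoulli}, 2023.
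\bibitem{MW15} Z. Ma and Y. Wu. Computational barriers in minimax submatrix detection. \emph{Annals of Statistics}, 2015.
\bibitem{Man17} P. Manurangsi. Almost-polynomial ratio ETH-hardness of approximating densest $k$-subgraph. \emph{STOC}, 2017.
\bibitem{SW22} T. Schramm and A. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Annals of Statistics}, 2022.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:kernel}}

Let $g=\mathbf 1_{[\tau,\tau+1]}/\int_\tau^{\tau+1}\varphi$. Since $\tau\ge3$, we have $g\le1/\varphi(\tau+1)\le e^{\tau^2}$. The moments $\int g\,w^j\varphi$ for $j\le J$ are at most $(2\tau)^J$. The Gram matrix of $1,w,\dots,w^J$ in $L^2([-1,1],\varphi)$ is invertible, so there is a polynomial $u$ of degree at most $J$ with
\[
\int_{-1}^1u(w)\,w^j\varphi(w)\,dw=\int g(w)\,w^j\varphi(w)\,dw,\qquad0\le j\le J.
\]
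It satisfies $|u|\le A:=C'_J\tau^J$ on $[-1,1]$, where $C'_J\ge1$ depends only on $J$.

The function $h_0=(g-u\mathbf 1_{[-1,1]})/A$ satisfies (i) and (ii). Since $\varphi(w-\mu)=\varphi(w)e^{\mu w-\mu^2/2}$,
\[
\int h_0(w)\varphi(w-\mu)\,dw\ \ge\ \frac{e^{\mu\tau-1/2}}{A}-1\ \ge\ L-1
\]
if we take $C_J=\sqrt e\,C_J'$. Multiplying $h_0$ by a suitable number in $[0,1]$ gives (iii) and preserves (i) and (ii). \qed

\subsection{Proof of Proposition~\ref{prop}}\label{sec:pf-prop}

Throughout, $n$ is large, so that $|S|,|M|\le\sqrt n$. For vectors $a,b$ define
\[
F(a,b)=\E\,h\Big(\tfrac1{\sqrt2}\big(\langle a,b\rangle/\sqrt n+\xi\big)\Big),\qquad\xi\sim\calN(0,1).
\]
Given the mask and the input vectors, the masked entries $Y_{st}$ are independent with law $\Bern((1+F(a_s,b_t))/\Lambda)$. Note that $|F|\le n^\delta$. Put $\varepsilon=n^{-\delta/3}$, and consider two conditions on a pair of vectors $b,b'\in\{\nu,-1/\nu\}^n$:
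\begin{align*}
E_1:&\quad \big|\|b\|^2-n\big|,\ \big|\|b'\|^2-n\big|,\ |\langle b,b'\rangle|\ \le\ \varepsilon n;\\
E_2:&\quad \Big|\sum_{u\in M}b(u)\Big|,\ \Big|\sum_{u\in M}b'(u)\Big|\ \le\ \varepsilon\sqrt n .
\end{align*}

\begin{lemma}\label{lem:pair}
Suppose that $a$ is free and $E_1$ holds, or that $a$ is pinned on $M$ and both $E_1$ and $E_2$ hold. Then $|\E_aF(a,b)F(a,b')|\le n^{-4}$.
\end{lemma}

\begin{proof}
The expectation equals $\E\,h(w)h(w')$, where $w=(\langle a,b\rangle/\sqrt n+\xi)/\sqrt2$ and $w'=(\langle a,b'\rangle/\sqrt n+\xi')/\sqrt2$, with independent standard normals $\xi,\xi'$. The characteristic function of $(w,w')$ at $t=(t_1,t_2)$ is $e^{-(t_1^2+t_2^2)/2}R(t)$, where
\[
R(t)=e^{(t_1^2+t_2^2)/4}\prod_{u=1}^n\E e^{\mathrm i\,a(u)v_u},\qquad v_u=\frac{t_1b(u)+t_2b'(u)}{\sqrt{2n}} .
\]
The function $R$ is entire, and $|R(t)|\le e^{|t|^2/4}$ for real $t$.

Let $T=n^{\delta/6}$. We claim that $|R|\le C$ on the complex polydisc $|t_1|,|t_2|\le T$. There $|v_u|\le CT/\sqrt n=o(1)$, so a coordinate with law $D$ contributes the factor $\exp(-v_u^2/2+O(|v_u|^3))$. By $E_1$,
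\[
\frac12\sum_uv_u^2=\frac{t_1^2+t_2^2}4+O(\varepsilon T^2),\qquad \sum_u|v_u|^3=O(T^3/\sqrt n).
\]
Since $\varepsilon T^2=1$ and $T^3=o(\sqrt n)$, the claim holds for free $a$. If $a$ is pinned, each coordinate $u\in M'$ contributes $e^{\mathrm i\nu v_u}$ instead. By $E_2$, this changes the exponent by $O(|M|T^2/n+T\varepsilon+T/\sqrt n)=o(1)$. This proves the claim.

By Cauchy's estimate, the coefficient of $t_1^it_2^j$ in $R$ is at most $CT^{-i-j}$ in absolute value. Let $R_J$ be the Taylor polynomial of $R$ of total degree $J$. Then
\[
|R(t)-R_J(t)|\le C\,(|t|/T)^{J+1}e^{|t|^2/4}\qquad\text{for all }t\in\R^2 .
\]
For $|t|\le T/2$ this follows by summing the tail of the series. For $|t|>T/2$ it follows from $|R(t)|\le e^{|t|^2/4}$ and $|R_J(t)|\le C(|t|/T)^J$.

By Fourier inversion, the density of $(w,w')$ is therefore $\varphi(w)\varphi(w')P(w,w')+O(T^{-J-1})$ uniformly on $\R^2$, where $P$ is a polynomial of degree at most $J$. The first term integrates to zero against $h(w)h(w')$, by Lemma~\ref{lem:kernel}(ii). By Lemma~\ref{lem:kernel}(i), the second contributes at most
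\[
CT^{-J-1}\Big(\int|h|\Big)^2\le Cn^{2\delta-\delta(J+1)/6}\le n^{-4}.\qedhere
\]
\end{proof}

The next lemma shows that a column belonging to a free vector is nearly i.i.d., even if all the vectors on the other side are revealed.

\begin{lemma}\label{lem:column}
Let $a_1,\dots,a_m$ be independent, each free or pinned on $M$. Assume that $m\le2n^{1-\delta}$ and that at most $m'=2n^{1/2-\delta}$ of them are pinned. Let $b$ be free and independent of them. Given all these vectors, let $y_i\sim\Bern((1+F(a_i,b))/\Lambda)$ be independent. Let $P_a$ be the law of $(y_i)_{i\le m}$ given only $a=(a_i)_{i\le m}$. Then
\[
\E_a\,\dTV\big(P_a,\Bern(1/\Lambda)^{\otimes m}\big)\le Cn^{-3/2}.
\]
\end{lemma}

\begin{proof}
Let $b'$ be an independent copy of $b$. Expanding the square in the $\chi^2$-divergence and using the independence of the $a_i$,
\[
1+\E_a\,\chi^2\big(P_a\,\|\,\Bern(1/\Lambda)^{\otimes m}\big)=\E_{b,b'}\prod_{i=1}^m\Big(1+\frac{\E_{a_i}F(a_i,b)F(a_i,b')}{\Lambda-1}\Big).
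\]
Every factor lies in $[0,n]$. By Hoeffding's inequality and $|M|\le\sqrt n$,
\[
\Prob(E_1^c)\le6e^{-c_0n^{1-2\delta/3}},\qquad\Prob(E_2^c)\le4e^{-c_0n^{1/2-2\delta/3}} .
\]
By Lemma~\ref{lem:pair}, on $E_1\cap E_2$ all factors are at most $1+n^{-4}$, and on $E_1$ the factors of the free vectors are. The right-hand side is thus at most
\[
(1+n^{-4})^m+\Prob(E_2^c)\,(1+n^{-4})^m\,n^{m'}+\Prob(E_1^c)\,n^m=1+O(n^{-3}),
\]
because $m'\log n=o(n^{1/2-2\delta/3})$ and $m\log n=o(n^{1-2\delta/3})$. The lemma follows from $\dTV\le\frac12\sqrt{\chi^2}$ and Jensen's inequality.
\end{proof}

It remains to treat the planted block.

\begin{lemma}\label{lem:block}
Let $H\subset S\times S$ have $m\le2n^{1-\delta}$ elements. The law of $(w_{st})_{(s,t)\in H}$ is within total variation distance
\[
C\Big(\sqrt{\frac mn}\,\big(1+\big||M|-k\big|\big)+\frac{|S|^2}n+\frac1n\Big)
\]
of $\calN(\mu,1)^{\otimes m}$.
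\end{lemma}

\begin{proof}
Condition on the coordinates in $M$ of all vectors. Their contribution to $\langle a_s,b_t\rangle$ is $\nu^2|M|+O(1)$ for every $s,t\in S$. The other coordinates contribute a sum of $n-|M|$ independent copies of
\[
U=(x_sx'_t)_{(s,t)\in H}\in\R^H,
\]
where all $x_s,x'_t$ are i.i.d.\ with law $D$. We replace these copies one at a time by standard Gaussian vectors $G\in\R^H$. Let $\xi$ be an independent standard Gaussian vector in $\R^H$. Adding independent terms cannot increase total variation, so each replacement costs at most
\[
\Delta=\dTV\big(\xi+U/\sqrt n,\ \xi+G/\sqrt n\big).
\]

For a random vector $V$ independent of $\xi$, let $f_V$ be the density of $\xi+V$ with respect to the law of $\xi$. If $V,V'$ are independent, then $\E f_V(\xi)f_{V'}(\xi)=\E e^{\langle V,V'\rangle}$. Expanding the exponential and using the Cauchy--Schwarz inequality,
\[
4\Delta^2\le\sum_{j\ge0}\frac{\|\E U^{\otimes j}-\E G^{\otimes j}\|^2}{j!\,n^j}\le2\sum_{j\ge3}\frac{\|\E U^{\otimes j}\|^2+\|\E G^{\otimes j}\|^2}{j!\,n^j}.
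\]
Here $\|\cdot\|$ is the Euclidean norm of a tensor. The terms with $j\le2$ vanish because $U$ has mean zero and identity covariance.

The Gaussian terms sum to
\[
(1-n^{-2})^{-m/2}-1-\frac m{2n^2}=O(m^2/n^4)=O(|S|^4/n^4).
\]
An entry $\E\prod_{i\le j}x_{s_i}x'_{t_i}$ of $\E U^{\otimes j}$ is at most $C^j$ in absolute value. It vanishes unless each value taken by the $s_i$ is taken at least twice, and likewise for the $t_i$. Let $j_0=\lceil5/\delta\rceil$. There are three cases.
\begin{itemize}
\item For $j=3$ there are at most $m$ nonzero entries. The contribution is $O(m/n^3)$.
\item For $4\le j\le j_0$ there are $O(|S|^{j/2}\cdot|S|^{j/2})$ nonzero entries. The contribution is $O(|S|^4/n^4)$.
\item For $j>j_0$ we use $\|\E U^{\otimes j}\|^2\le(\sup\|U\|^2)^j\le(Cm)^j$. Since $m/n\le2n^{-\delta}$, the total contribution is $O(n^{-4})$.
\end{itemize}
All the replacements together therefore cost at most $n\Delta\le C(\sqrt{m/n}+|S|^2/n+1/n)$.

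After the replacements, the $w_{st}$ are independent Gaussians. Their variance is $1-|M|/(2n)=1-O(n^{-1/2})$, and their means are
\[
\frac{\nu^2|M|+O(1)}{\sqrt{2n}}=\mu+O\Big(\frac{1+\big||M|-k\big|}{\sqrt n}\Big).
\]
By Pinsker's inequality, their joint law is within $C\sqrt{m/n}\,(1+||M|-k|)$ of $\calN(\mu,1)^{\otimes m}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Since $\rho\le n^{-\delta}$, the Chernoff bound shows that, with probability $1-o(1)$, each row and each column of the mask has at most $2n^{1-\delta}$ elements, of which at most $2n^{1/2-\delta}$ have their other index in $S$. Then $m=|\calH\cap S^2|\le2n^{1-\delta}$. Condition on such a mask. We replace the masked entries in three steps.

First consider the columns $t\notin S$. Given all the $a_s$ and the $b_t$ with $t\in S$, these columns are independent of each other and of the remaining columns, and their laws depend only on the $a_s$. By Lemma~\ref{lem:column}, replacing all their masked entries by fresh $\Bern(1/\Lambda)$ variables costs at most $Cn^{-1/2}$.

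Next consider the entries with $s\notin S$ and $t\in S$. Given the vectors $a_s,b_s$ with $s\in S$, these partial rows are independent of each other and of the block $S\times S$, and their laws depend only on $(b_t)_{t\in S}$. By Lemma~\ref{lem:column} with the two sides exchanged, replacing them costs at most $Cn^{-1/2}$.

Finally, replace $(w_{st})$ on $\calH\cap S^2$ by i.i.d.\ $\calN(\mu,1)$ variables. Over the choice of the mask, $\E\sqrt m\le|S|\sqrt\rho$. By Lemma~\ref{lem:block}, \eqref{eq:tol} and $|S|=o(\sqrt n)$, the average cost is $o(1)$. By Lemma~\ref{lem:kernel}(iii), these entries of $Y$ become i.i.d.\ $\Bern(L/\Lambda)$.

Averaging over the mask now gives independent entries, with mean $\rho L/\Lambda=Lq$ on $S\times S$ and $\rho/\Lambda=q$ elsewhere.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

\paragraph{Parameters.}
Since $\beta<1$ and $2\beta-1<\alpha/2$, we can fix $\theta$ with
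\[
\max\{0,2\beta-1\}<\theta<\min\{\alpha/2,\beta\}.
\]
Let $x=-\log(1-q)$, and define $c>1$ by $cx=-\log(1-p)$. Then $c=(1+o(1))p/q$. Set
\[
n=\lceil N^{2(\beta-\theta)}\rceil,\qquad\eta=\frac{\alpha-2\theta}2,\qquad m_0=\lceil2/\eta\rceil,\qquad L=2c^{m_0},\qquad q_0=n^{-\eta},\qquad p_0=Lq_0 .
\]
For large $N$ we have $n\le N$, and $N$ is polynomial in $n$. Since $\log L=o(\sqrt{\log n})$, we can choose an integer $k$ satisfying \eqref{eq:cond}. Then $k=N^{\beta-\theta+o(1)}$. Put
\[
\ell=K/k=N^{\theta+o(1)},\qquad\lambda=4\ell^2x=N^{-2\eta+o(1)} .
\]
For large $N$ we have $c\lambda\le q_0$, $p_0<1$, and $\ell n/N=N^{2\beta-\theta-1+o(1)}\le1$.

\paragraph{Step 1: amplification.}
Take an instance of $\PC(n,k,\gamma)$ with clique $S_0$, where $S_0=\emptyset$ under the null. Apply Theorem~\ref{thm:amp} with density $q_0$. Up to an error $o(1)$, we obtain independent $Y_{st}$ for $s\le t$, which are $\Bern(p_0)$ for $s,t\in S_0$ and $\Bern(q_0)$ otherwise.

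\paragraph{Step 2: Poisson counts.}
Let $Q$ and $P$ be the laws $\Pois(\lambda)$ and $\Pois(c\lambda)$, each with its mass above $m_0$ moved to $0$. On $\{0,\dots,m_0\}$,
\[
\frac{1-p_0}{1-q_0}\le1-q_0\le1-c\lambda\le\frac PQ\le L=\frac{p_0}{q_0},
\]
where the first inequality uses $L\ge2$. Hence
\[
R_1=\frac{(1-q_0)P-(1-p_0)Q}{p_0-q_0},\qquad R_0=\frac{p_0Q-q_0P}{p_0-q_0}
\]
are probability distributions. They satisfy $q_0R_1+(1-q_0)R_0=Q$ and $p_0R_1+(1-p_0)R_0=P$. Draw $Z_{st}\sim R_{Y_{st}}$ independently. Undoing the truncation costs at most $n^2(c\lambda)^{m_0+1}=o(1)$. So we may treat the $Z_{st}$ as independent, with law $\Pois(c\lambda)$ for $s,t\in S_0$ and $\Pois(\lambda)$ otherwise.

\paragraph{Step 3: the graph.}
Independently for each $i\in[N]$, give $i$ the parent $s$ with probability $\ell/N$ for each $s\in[n]$, and no parent with the remaining probability. By the Chernoff bound, with probability $1-o(1)$ every $s$ has at most $2\ell$ children. Then for each $s\le t$, at most $4\ell^2$ pairs of vertices have parents $s$ and $t$.

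Take $Z_{st}$ tokens. Send each token independently to each of these pairs with probability $1/(4\ell^2)$, and discard it with the remaining probability. Join a pair by an edge if it receives a token. Join each pair that contains a vertex without a parent independently with probability $q$.

By Poisson splitting, the token counts of the pairs are independent. They are $\Pois(cx)$ if both parents lie in $S_0$ and $\Pois(x)$ otherwise. So the edges are independent, with probability $p$ inside the set $S$ of children of $S_0$ and $q$ elsewhere. Under the alternative, each vertex lies in $S$ independently with probability $k\ell/N=K/N$. The output is therefore within $o(1)$ of $\calG(N,q)$ under the null and of $\calG(N,K,p,q)$ under the alternative.

For the fixed-size model, let the sets of children instead be uniformly random disjoint sets of size $\lfloor\ell\rfloor$. Then $S$ is a uniformly random set of size $K'=k\lfloor\ell\rfloor=(1-o(1))K$.

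\paragraph{Conclusion.}
Suppose that polynomial-time tests for the target problem had Type-I+II error at most $1-\epsilon$ for infinitely many $N$. Pass to a subsequence along which $n$ is strictly increasing. Composing the tests with the reduction gives polynomial-time tests for $\PC(n,k,\gamma)$ with error at most $1-\epsilon+o(1)$ for infinitely many $n$. Since $k=o(\sqrt n)$, this contradicts Hypothesis~\ref{hyp}. \qed

\subsection{Proof of Theorem~\ref{thm:quarter}}\label{sec:pf-quarter}

Put $n=N$. Choose an integer $k=o(\sqrt n)$ with $\log K+\log\log n=o(k\sqrt{\log n/n})$, and define $\sigma$ and $L$ by
\[
\sigma=(K\log n)^3=\frac{k^2L}{2e^2n}.
\]
Then $L\ge1$ and \eqref{eq:cond} holds. Take an instance of $\PC(2n,2k,1/2)$ with adjacency matrix $X$, and split its vertices into two fixed halves $V_0,V_1$, each identified with $[n]$. Let $S$ and $M$ be the parts of the clique in $V_0$ and $V_1$; both are empty under the null. Under the alternative, $|S|$ and $|M|$ are within $n^{0.3}$ of $k$ with probability $1-o(1)$. We condition on such a clique.

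\paragraph{Step 1: a matching.}
Let $\pi=2^{-1/2}$. For $s\in V_0$ and $u\in V_1$, set $a_s(u)=b_s(u)=\nu$ if $X_{su}=1$. Otherwise draw these two entries from $D^{\otimes2}$ conditioned on not both being $\nu$. The vectors are independent, pinned on $M$ for $s\in S$ and free otherwise.

Apply Proposition~\ref{prop} with $\delta=1/10$ and $q=1/n$. Here $\rho=4n^{-0.9}$, so the left side of \eqref{eq:tol} is $O(n^{0.35})$. Keep the entries with $s<t$. Up to an error $o(1)$, we obtain a graph $H$ on $V_0$ with independent edges, of probability $L/n$ inside $S$ and $1/n$ elsewhere. Given the clique, $H$ is independent of the entries of $X$ inside $V_0$.

The isolated edges of $H$, meaning those that share no endpoint with another edge, form a matching. Let $T_0$ be the number of them inside $S$. Under the alternative,
\[
\E T_0=\binom{|S|}2\frac Ln\Big(1-\frac Ln\Big)^{2(|S|-2)}\Big(1-\frac1n\Big)^{2(n-|S|)}=\sigma\big(1+O(n^{-0.1})\big).
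\]
Two overlapping pairs cannot both be isolated edges. For two disjoint pairs inside $S$, the probability that both are isolated edges is $(1-L/n)^{-4}$ times the product of the individual probabilities. Hence $\mathrm{Var}(T_0)=O(\sigma+\sigma^2L/n)=O(\sigma)$. It follows that $T_0K/\sigma-K\to0$ in probability.

Keep each isolated edge independently with probability $K/\sigma$, and let $T$ be the number of kept edges inside $S$. We use the standard bounds $\dTV(\Binom(m,x),\Pois(mx))\le x$ and $\dTV(\Pois(y),\Pois(y'))\le|y-y'|$. They show that the law of $T$ is within $o(1)$ of $\Pois(K)$, and hence of $\Binom(N,K/N)$.

\paragraph{Step 2: the graph.}
The kept edges, each with a fixed orientation, are the vertices of the new graph. Join $(s,s')$ and $(t,t')$ if and only if
\[
X_{st}=X_{s't'}\quad\text{and}\quad X_{st'}=X_{s't}.
\]
Different pairs of new vertices use disjoint entries of $X$, so the edges are independent given the clique and the matching. If $s,s',t,t'\in S$, all four entries equal $1$ and the edge is present. If one of the four vertices is outside $S$, its two entries are uniform and independent of the other two, and one of them appears in each equation. The edge then has probability exactly $1/4$.

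Add vertices until there are $N$ in total, join each pair containing an added vertex with probability $1/4$, and permute the labels at random. Under the null the result is $\calG(N,1/4)$. Under the alternative it is $\calG(N,1/4)$ with a clique planted on a uniformly random set of size $T$, which is within $o(1)$ of $\calG(N,K,1,1/4)$. A polynomial-time test for $\PDS(N,K,1,1/4)$ with Type-I+II error at most $1-\epsilon$ for infinitely many $N$ would therefore contradict Hypothesis~\ref{hyp} at density $1/2$. \qed

\end{document}
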